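\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{operation}{Operation}
\newenvironment{proof}{{\sc Proof. }}{\hfill$\Box$\vspace{0.15in}}
\newcommand{\Max}[1]{{\sc MaxP$^{{#1}+}$PC}}
\newcommand{\opt}{\mathrm{opt}}
\def\mcL{\mathcal{L}}
\def\mcP{\mathcal{P}}
\def\mcQ{\mathcal{Q}}

\title{Simpler proofs for covering vertices by long paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a fixed $k \ge 4$, it is NP-hard to cover as many vertices of a graph as possible by disjoint paths of at least $k$ vertices each.
Gong, Edgar, Fan, Lin and Miyano proved that a local improvement algorithm achieves a ratio $\rho(k) \le 0.4394k + 0.6576$.
We give a short proof of their theorem, with the same algorithm, running time and function $\rho$.
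Each covered vertex is given a private piece of the optimal solution, and each computed path is cut into two arms;
a single quadratic inequality for an arm then replaces the case analysis.
A few more lines lower the guarantee of the same algorithm to $0.432k + O(1)$.
For $k = 4$, they obtained the ratio $2$ in $O(n^8)$ time on graphs with $n$ vertices.
We obtain it in $O(n^3)$ time from two matching computations and a short count.

\paragraph{2012 ACM Subject Classification}{Theory of computation $\rightarrow$ Approximation algorithms analysis}
\end{abstract}

\section{Introduction}
A path cover of a graph $G = (V, E)$ partitions $V$ into paths.
Minimizing the number of paths contains the Hamiltonian path problem, and work on approximation has largely turned to other objectives.
Berman and Karpinski~\cite{BK06} counted the edges on the paths,
while Kobayashi et al.~\cite{KLM22} let the value of a path depend on its {\em order}, that is, its number of vertices.
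One problem of the latter kind is \Max{k}, which asks for vertex-disjoint paths of order at least $k$ with the largest total order.
It can be solved in polynomial time for $k \le 3$ (see~\cite{HHS06} for $k = 3$), and is NP-hard for each $k \ge 4$~\cite{KLM22}.

Since paths of order below $2k$ suffice, \Max{k} reduces to weighted $(2k-1)$-set packing.
Even the recent ratio $(\frac 14 + o(1))s$ for weighted $s$-set packing~\cite{SP26} gives only $(\frac 12 + o(1))k$ in this way.
Gong et al.~\cite{GEF22} did better with a direct $O(|V|^{k+1})$-time algorithm {\sc Approx1}.
Their main theorem bounds its ratio by
\begin{equation}\label{eq1}
\rho(k) = \frac {3k+1}2 - \frac 14 \sqrt{C}, \qquad \mbox{where } C =
\begin{cases}
18k^2 - 3 & \mbox{for odd $k$},\\
18k^2 - 21 & \mbox{for even $k$},
\end{cases}
\end{equation}
and shows that the exact ratio for $k = 4$ is $2.4$.
With two further operations they obtained {\sc Approx2}, an $O(|V|^8)$-time $2$-approximation algorithm for \Max{4}.
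Later algorithms, which combine matchings, path-cycle covers and recursion, reach $1.874$ for $k = 4$~\cite{GCL23} and $2.511$ for $k = 5$~\cite{GCL24}.
We know of no proof of the bound for general $k$ other than the original one.

Our main contribution is a shorter proof of this theorem in full (Theorem~\ref{thm1}).
We keep several ideas of~\cite{GEF22}, all proved afresh below:
amortization at the rates $\frac 32$ and $2$, the bound $\min\{j, k-2-j\}$ on extensions at all but one vertex of a path,
the final optimization over the order, and the tight example.
The simplification comes from two changes.
\begin{itemize}
\parskip=0pt
\item
	In~\cite{GEF22}, an uncovered piece of an optimal path may be shared by two covered vertices.
	This needs care, because the algorithm can only use disjoint extensions.
	We set aside the shortest piece of each optimal path, after which the remaining pieces correspond one-to-one to its covered vertices.
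\item
	In~\cite{GEF22}, the charge is estimated for a whole path, separately for odd order, even order and order $2k-1$.
	The first two cases split again according to whether an exceptional vertex exists, and require a maximization over its position.
	We cut the path at that vertex and give half of the vertex to each side.
	Each side then satisfies the bound by itself, so one estimate replaces all five.
\end{itemize}
Setting aside the shortest piece also reveals some slack.
Corollary~\ref{cor1} shows that the leading coefficient of $\rho(k)$ is not tight for {\sc Approx1}, which answers a question in~\cite[Section 6]{GEF22}.

Our second contribution is a simple $O(|V|^3)$-time $2$-approximation algorithm for \Max{4} (Theorem~\ref{thm2}).
It is a replacement for {\sc Approx2}; we prove nothing about {\sc Approx2} itself, and we do not reach the ratio $1.874$.
Joining the edges of one matching by a second matching goes back at least to Hassin and Rubinstein~\cite{HR97}.
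The closest work is~\cite{GCL23}, which also starts from a maximum matching, joins its edges directly or through unmatched vertices,
and maximizes the number of components that get attached.
We allow only one attachment at each vertex, so that the result needs no decomposition or recursion.

Section 2 fixes the notation, Section 3 treats general $k$, and Section 4, which is independent of Section 3, treats $k = 4$.
Section 5 lists two remaining questions.

\section{Preliminaries}
Fix an integer $k \ge 4$ and a simple undirected graph $G = (V, E)$ with $n$ vertices.
We write $|P|$ for the order of a path $P$, and call $P$ an {\em $\ell$-path} if $|P| = \ell$.
Disjoint always means vertex-disjoint.
A {\em solution} is a collection of disjoint paths of order at least $k$.
Throughout, $\mcQ$ is an optimal solution and $\opt = \sum_{Q \in \mcQ} |Q|$.

Given a solution $\mcP$, the vertices in $V(\mcP)$ are {\em covered}.
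For a covered vertex $v$, let $d(v)$ be the distance along its path from $v$ to the nearer endpoint.

\begin{definition}\label{def1}
An {\em extension} at a covered vertex $v$ is a path of uncovered vertices that is empty or has an endpoint adjacent to $v$.
\end{definition}

The only outside result we use, and only in Section 4, is that a maximum-weight matching in a graph with $N$ vertices can be found in $O(N^3)$ time~\cite{Gab90}.

\section{The ratio $0.4394k + 0.6576$ for \Max{k}}
We recall the algorithm of~\cite{GEF22}.
It maintains a solution $\mcP$ whose paths have order at most $2k-1$, and has three operations.\footnote{In~\cite{GEF22},
DoubleRep is written as two cases, which together give Operation~\ref{op3} up to reversing the path.
Empty extensions are used there too, for paths of order $2k-1$.}

\begin{operation}\label{op1}
{\em (Add)} Put a $k$-path of uncovered vertices into $\mcP$.
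\end{operation}

\begin{operation}\label{op2}
{\em (Rep)} If a covered vertex $v$ has an extension of order greater than $d(v)$, substitute it for the $d(v)$ vertices on a shorter side of $v$.
\end{operation}

\begin{operation}\label{op3}
{\em (DoubleRep)} Let $P = p_1 \cdots p_\ell \in \mcP$, and let $S$ and $S'$ be disjoint extensions at $p_i$ and $p_j$, where $i < j$.
If $p_1 \cdots p_i S$ and $S' p_j \cdots p_\ell$ both have order at least $k$, substitute these two paths for $P$.
\end{operation}

\begin{center}
\framebox{
\begin{minipage}{0.9\linewidth}
Algorithm {\sc Approx1}~\cite{GEF22}:
\begin{enumerate}
\parskip=0pt
\item Start from $\mcP = \emptyset$.
\item As long as some operation applies, perform it, and cut $k$-paths off any path of order at least $2k$ until all orders are below $2k$.
\item Output $\mcP$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lemma1}
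{\sc Approx1} can be run in $O(n^{k+1})$ time.
\end{lemma}
\begin{proof}
Every operation increases the number of covered vertices, so it suffices to find one in $O(n^k)$ time.
For Add, try all $k$-tuples of vertices.
If Add fails, all extensions have order below $k$, and we can try all of them at all vertices for Rep.
If Rep fails too, shorten $S$ in DoubleRep to order $\max\{k-i, 0\}$.
As also $|S| \le i-1$, we get $|S| \le \frac {k-1}2$, and likewise for $S'$.
This leaves $O(n^{k-1})$ pairs $(S, S')$ for each of the $O(n)$ triples $(P, i, j)$.
\end{proof}

From now on $\mcP$ is the output, to which no operation applies.
A path $Q \in \mcQ$ has $m \ge 1$ covered vertices $w_1, \ldots, w_m$, since Add does not apply.
Write
\[
Q = S_0\, w_1\, S_1 \cdots w_m\, S_m,
\]
where the {\em gaps} $S_i$ are possibly empty paths of uncovered vertices.
Set aside a shortest gap $S_r$, and let $g(Q) = |S_r|$.
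The {\em tooth} of $w_i$ is the gap next to it on the side away from $S_r$, namely $S_{i-1}$ if $i \le r$ and $S_i$ if $i > r$.
Covered vertices outside $V(\mcQ)$ get an empty tooth.
The teeth are pairwise disjoint extensions, one at each covered vertex.
Denoting the order of the tooth of $v$ by $h(v)$, we have
\begin{equation}\label{eq2}
|Q| = g(Q) + \sum_{i=1}^m \big(1 + h(w_i)\big), \qquad g(Q) \le \min_i h(w_i).
\end{equation}
Moreover $h(v) \le d(v)$ for every covered $v$, since Rep does not apply.

\begin{lemma}\label{lemma2}
Every $P \in \mcP$ has an internal vertex $z$ such that each of the two paths of $P - z$,
written as $u_0 u_1 \cdots u_{a-1}$ from the endpoint of $P$ towards $z$, satisfies
\[
\frac {k-2}2 \le a \le k-1 \qquad \mbox{and} \qquad h(u_j) \le \min\{j,\, k-2-j\} \quad \mbox{for } 0 \le j < a.
\]
\end{lemma}
\begin{proof}
Suppose some $z$ on $P$ has $d(z) + 1 + h(z) \ge k$.
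Then $a \ge d(z) \ge \frac {k-1}2$.
Either path of $P - z$, followed by $z$ and its tooth, has order at least $k$.
As DoubleRep does not apply, a prefix $u_0 \cdots u_j$ of the other one, followed by the tooth of $u_j$, has order below $k$.
That is, $j + 1 + h(u_j) < k$.

If there is no such vertex, let $z$ be a middle vertex of $P$.
Then $a \ge \frac {k-2}2$ and $d(u_j) = j$, so again $j + 1 + h(u_j) < k$.

Finally, $h(u_j) \le d(u_j) \le j$, and taking $j = a-1$ above gives $a < k$.
\end{proof}

Fix one such $z$ on each $P \in \mcP$.
We call it the {\em pivot} of $P$, and call the two paths of $P - z$ its {\em arms}.
Note that $h(u) \le \frac {k-2}2$ for every vertex $u$ on an arm.

\begin{lemma}\label{lemma3}
We have
\[
\opt \le \sum_{z \text{ a pivot}} \big(1 + 2h(z)\big) + \sum_{u \text{ on an arm}} \big(1 + \tfrac 32 h(u)\big).
\]
\end{lemma}
\begin{proof}
Consider $Q \in \mcQ$.
If $Q$ contains a pivot $z$, then $g(Q) \le h(z)$.
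Otherwise $m \ge 2$, because $m = 1$ would give $|Q| \le 1 + 2h(w_1) \le k-1$; hence $g(Q) \le \frac 12 \sum_i h(w_i)$.
Substitute these bounds into Eq.~(\ref{eq2}) and sum over $\mcQ$.
\end{proof}

\begin{theorem}[{\cite[Theorem 1]{GEF22}}]\label{thm1}
For every fixed $k \ge 4$, {\sc Approx1} runs in $O(n^{k+1})$ time and approximates \Max{k} within the ratio $\rho(k) \le 0.4394k + 0.6576$ of Eq.~(\ref{eq1}).
For $k = 4$, its worst-case ratio is exactly $2.4$.
\end{theorem}
\begin{proof}
The running time is Lemma~\ref{lemma1}.
If $P$ has pivot $z$ and arms of orders $a$ and $b$, then $h(z) \le \min\{a, b\}$, and so
\[
1 + 2h(z) \le \big(a + \tfrac 12\big) + \big(b + \tfrac 12\big) = |P|.
\]
Thus $|V(\mcP)|$ is the sum of $x = a + \frac 12$ over all arms, where $a$ is the order of the arm.
By Lemmas~\ref{lemma2} and~\ref{lemma3}, $\opt$ is at most the sum over all arms of
\[
f(a) = 2a + \frac 12 + \frac 32 \sum_{j=0}^{a-1} \min\{j,\, k-2-j\}.
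\]
Continued up to $j = k-2$, the last sum would be $0 + 1 + \cdots + 1 + 0 = \lfloor (k-2)^2/4 \rfloor$.
Since $\frac {k-2}2 \le a \le k-1$, each missing term equals $k-2-j$, and together they make $\binom{k-1-a}2$.
Expanding in $x$ and applying the AM--GM inequality, we get
\begin{align}
f(a) &= 2a + \frac 12 + \frac 32 \left\lfloor \frac {(k-2)^2}4 \right\rfloor - \frac 32 \binom{k-1-a}2 \nonumber\\
	&= \frac {3k+1}2\, x - \left(\frac {3x^2}4 + \frac C{48}\right)
	\ \le\ \left(\frac {3k+1}2 - \frac {\sqrt C}4\right) x. \label{eq3}
\end{align}
Hence $\opt \le \rho(k) |V(\mcP)|$.
For the numerical bound, $\frac {3k+1}2 - \frac 14 \sqrt{18k^2 - 21}$ is below $2.415$ at $k = 4$, and its derivative is below $\frac 32 - \frac 14\sqrt{18} < 0.4394$.

When $k = 4$, the possible orders $a = 1, 2, 3$ give $f(a)/x = \frac 53, \frac {12}5, \frac {16}7$, so the ratio is at most $2.4$.
The following graph from~\cite{GEF22} attains it.
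Take the union of two disjoint paths $p_1 \cdots p_5$ and $q_1 \cdots q_5$ with the five paths
\[
p_5\, p_1\, q_1\, q_5, \qquad
{*}\, p_2\, {*}\, q_2\, {*}, \qquad
{*}\, p_4\, {*}\, q_4\, {*}, \qquad
{*}\, {*}\, p_3\, {*}\, {*}, \qquad
{*}\, {*}\, q_3\, {*}\, {*},
\]
where each $*$ is a new vertex.
These five paths cover all $24$ vertices.
The algorithm can build the first two paths, which cover $10$, by two Add and two Rep operations.
Then no uncovered $4$-path remains, and the longest extensions along either path have orders $0, 1, 2, 1, 0$.
So Rep does not apply, and DoubleRep would need $3 \le i < j \le 3$.
\end{proof}

The bound $g(Q) \le \frac 12 \sum_i h(w_i)$ is wasteful when $m \ge 3$, which leads to a better guarantee.

\begin{corollary}\label{cor1}
Let $\theta = \lceil \frac {k-2}4 \rceil$.
The ratio of {\sc Approx1} is at most
\[
\frac {3k+1}2 - \frac 14 \sqrt{C + 4\theta(\theta-1)} = \frac {12 - \sqrt{73}}8\, k + O(1) \le 0.432k + O(1).
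\]
\end{corollary}
\begin{proof}
Let $Q \in \mcQ$ contain no pivot.
If $m \ge 3$, then $g(Q) \le \frac 13 \sum_i h(w_i)$.
If $m = 2$, then Eq.~(\ref{eq2}) gives $k \le 2 + 2h(w_i) + \frac {k-2}2$, that is, $h(w_i) \ge \theta$, for both $i = 1, 2$.
So in Lemma~\ref{lemma3} the coefficient $\frac 32$ can be lowered to $\frac 43$ for the vertices $u_0, \ldots, u_{\theta-1}$ of every arm,
whose teeth have order below $\theta$.
This lowers $f(a)$ by $\frac 16 \binom{\theta}2$, which replaces $C$ by $C + 4\theta(\theta-1)$ in Eq.~(\ref{eq3}).
\end{proof}

\section{The ratio $2$ for \Max{4}}
Let $k = 4$, and let $M$ be a maximum matching of $G$.
The vertices in $V(M)$ are {\em matched}, and the others are {\em free}.

\begin{definition}\label{def2}
A {\em link} is a $2$-path or a $3$-path whose endpoints lie on two different edges of $M$ and whose middle vertex, if any, is free.
It {\em touches} these two edges.
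A {\em linkage} is a set $\mcL$ of disjoint links, and $t(\mcL)$ is the number of edges of $M$ that they touch.
\end{definition}

\begin{center}
\framebox{
\begin{minipage}{0.9\linewidth}
Algorithm {\sc Link}:
\begin{enumerate}
\parskip=0pt
\item Compute a maximum matching $M$.
\item Compute a linkage $\mcL$ that maximizes $t(\mcL)$.
\item Output the union of the links and the touched edges, with one edge deleted from each cycle.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lemma4}
Some linkage touches at least $\opt/4$ edges.
\end{lemma}
\begin{proof}
Every matching $N$ shares vertices with at least $|N|$ edges of $M$, or else exchanging those edges for $N$ would enlarge $M$.
So each $Q \in \mcQ$ meets at least two edges of $M$,
and the paths of $\mcQ$ together meet at least $\sum_Q \lfloor |Q|/2 \rfloor \ge (\opt - q)/2$ of them, where $q$ is the number of paths in $\mcQ$.

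Free vertices are pairwise non-adjacent.
Hence the subpath of $Q$ between two successive matched vertices is a link, unless both lie on the same edge of $M$.
List these links along $Q$ as $L_1, \ldots, L_s$.
As $Q$ meets at least two edges of $M$, we have $s \ge 1$, and every edge of $M$ met by $Q$ is touched by some $L_i$.
Put the odd-numbered links into $\mcL_1$ and the even-numbered ones into $\mcL_2$; if $s = 1$, put $L_1$ into both.
Doing so for all $Q$ gives two linkages.

The edge of $M$ on which $L_1$ ends is touched by both linkages, since $L_2$, if it exists, starts on that edge.
An edge meets at most two paths of $\mcQ$, so at least $q/2$ edges are touched by both.
Therefore $t(\mcL_1) + t(\mcL_2) \ge (\opt - q)/2 + q/2 = \opt/2$.
\end{proof}

Step 2 is a second matching problem.
The reduction doubles the free vertices, as in Gallai's treatment of disjoint paths between terminals~\cite{Gal61}.

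\begin{lemma}\label{lemma5}
A linkage that maximizes $t(\mcL)$ can be found in $O(n^3)$ time.
\end{lemma}
\begin{proof}
Since $M$ has no augmenting path,
\begin{itemize}
\item[($\dagger$)] if both ends of an edge of $M$ have free neighbors, then they have one and the same free neighbor and no other.
\end{itemize}
Build a graph $H$ from the subgraph induced on $V(M)$ by first deleting the edges of $M$.
Add an edge $x_1 x_2$ for each free vertex $x$ and an edge $y_e y'_e$ for each $e \in M$, all on new vertices, and let $F$ be the set of these new vertices.
Join $y_e$ to each end of $e$ that has a free neighbor, and join $y'_e$ to $x_1$ and $x_2$ for each free $x$ adjacent to an end of $e$.

We claim that $W \subseteq V(M)$ is the set of endpoints of a linkage if and only if $H[F \cup W]$ has a perfect matching.
Given a linkage, keep its $2$-paths, and replace each link $u\,x\,w$, with $u$ on $e$ and $w$ on $f$, by the edges
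\[
u y_e, \quad y'_e x_1, \quad x_2 y'_f, \quad y_f w.
\]
By ($\dagger$), no $y_e$ is used twice.
The edges $x_1 x_2$ and $y_e y'_e$ on the unused vertices complete the matching.
Conversely, take a perfect matching of $H[F \cup W]$.
An edge $u y_e$ with $u \in W$ forces $y'_e$ to be matched to a copy of some $x$, the other copy to some $y'_f$ with $f \ne e$, and $y_f$ to an end $w$ of $f$.
By ($\dagger$), $u$ and $w$ are adjacent to $x$, so $u\,x\,w$ is a link.
These links and the matching edges inside $W$ form the required linkage.

Now add to $H$, for each $e \in M$, a vertex $z_e$ adjacent to both ends of $e$.
Using $z_e$, the matching of a linkage can be extended to saturate both ends of a touched edge $e$, but just one end of an untouched one.
In total it then saturates $|M| + t(\mcL)$ vertices of $V(M)$.
It is thus enough to find a matching that saturates $F$ and as much of $V(M)$ as possible, and to discard its edges at the vertices $z_e$.
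Give weight $n+1$ to the vertices of $F$, weight $1$ to those of $V(M)$ and weight $0$ to the rest, and let an edge weigh the sum of its ends.
As $F$ can be saturated, a maximum-weight matching has the required property.
The graph has $O(n)$ vertices.
\end{proof}

\begin{theorem}\label{thm2}
{\sc Link} runs in $O(n^3)$ time and approximates \Max{4} within the ratio $2$.
\end{theorem}
\begin{proof}
The union in Step 3 has maximum degree at most $2$, and each of its components contains at least two edges of $M$.
The components are therefore paths and cycles with at least four vertices, and the output is a solution.
It covers at least $2t(\mcL) \ge \opt/2$ vertices by Lemma~\ref{lemma4}.
The running time follows from Lemma~\ref{lemma5}.
\end{proof}

\section{Conclusion}
Once the teeth are disjoint and the accounting is done by arms, the guarantee of {\sc Approx1} reduces to the single inequality~(\ref{eq3}).
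For $k = 4$, the ratio $2$ follows from splitting the links of an optimal solution into two classes.

We have not tried to optimize Corollary~\ref{cor1}, and the exact leading coefficient in the ratio of {\sc Approx1} is still to be determined.
It would also be useful to know whether a variant of {\sc Link} that attaches free vertices to the ends of its paths can reach the ratio of~\cite{GCL23} with a comparably short proof.

\begin{thebibliography}{10}

\bibitem{BK06}
P.~Berman and M.~Karpinski.
8/7-approximation algorithm for (1,2)-TSP.
In {\em Proceedings of SODA 2006}, pages 641--648.

\bibitem{Gab90}
H.~N. Gabow.
Data structures for weighted matching and nearest common ancestors with linking.
In {\em Proceedings of SODA 1990}, pages 434--443.

\bibitem{Gal61}
T.~Gallai.
Maximum-Minimum S\"atze und verallgemeinerte Faktoren von Graphen.
{\em Acta Mathematica Academiae Scientiarum Hungaricae}, 12:131--173, 1961.

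\bibitem{GCL24}
M.~Gong, Z.-Z. Chen, G.~Lin, and L.~Wang.
Approximately covering vertices by order-$5$ or longer paths.
arXiv:2408.11225, 2024.

\bibitem{GCL23}
M.~Gong, Z.-Z. Chen, G.~Lin, and Z.~Zhan.
An approximation algorithm for covering vertices by $4^+$-paths.
arXiv:2304.12779, 2023.

\bibitem{GEF22}
M.~Gong, B.~Edgar, J.~Fan, G.~Lin, and E.~Miyano.
Approximation algorithms for covering vertices by long paths.
arXiv:2208.03294, 2022.
Extended abstract by Gong, Fan, Lin and Miyano in {\em Proceedings of MFCS 2022}, article 53.

\bibitem{HHS06}
D.~Hartvigsen, P.~Hell, and J.~Szab\'o.
The $k$-piece packing problem.
{\em Journal of Graph Theory}, 52:267--293, 2006.

\bibitem{HR97}
R.~Hassin and S.~Rubinstein.
An approximation algorithm for maximum packing of 3-edge paths.
{\em Information Processing Letters}, 63:63--67, 1997.

\bibitem{KLM22}
K.~Kobayashi, G.~Lin, E.~Miyano, T.~Saitoh, A.~Suzuki, T.~Utashima, and T.~Yagita.
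Path cover problems with length cost.
In {\em Proceedings of WALCOM 2022}.

\bibitem{SP26}
Settling the approximability of $k$-set packing, $k$-dimensional matching, and $k$-matroid intersection.
Preprint, arXiv:2612.07662, 2026.

\end{thebibliography}
\end{document}
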